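\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hc}{\check{H}}
\newcommand{\hc}{\check{\mathfrak{h}}}
\newcommand{\s}{\sigma}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Locr}{\mathrm{Loc}^{\mathrm{res}}}
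\newcommand{\Loca}{\mathrm{Loc}^{\mathrm{arith}}}
\newcommand{\Drinf}{\mathrm{Drinf}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title[Diagonal cycles and partial Frobenius]{A short proof of the adjoint $L$-function formula\\ for diagonal cycles on Shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Wang has expressed higher derivatives of adjoint $L$-functions as intersection numbers of diagonal cycles and determinant line bundles on moduli of shtukas. We give a shorter proof of this theorem, in the same generality. The partial Frobenius morphisms and one computation with the classical geometric Satake equivalence give a linear equation for the action of the theta class of $\Bun_H$ on the cohomology of shtukas. Its solution is a closed formula for the action of each determinant line bundle, and this formula reduces the theorem to an elementary determinant.
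\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Since the work of Yun--Zhang \cite{YZ}, intersection numbers on moduli of shtukas with $r$ legs have been expected to compute $r$-th derivatives of $L$-functions. Wang \cite{Wang} recently proved such an identity for every split almost simple group $H$ and every modification type. The cycle is the diagonal in the moduli of $H\times H$-shtukas, and the $L$-function is the adjoint one. The statement is a function field counterpart of a conjecture of Chen--Lu--Zhang \cite{CLZ} on Shimura varieties.

The proof in \cite{Wang}, which is the only one we know of, belongs to the relative Langlands program. It builds on \cite{LW,WangTr} to move the problem to the geometric period of a Hecke eigensheaf, and analyzes that period by means of the derived Satake equivalence.

In this article we stay on the cohomology of shtukas. The intersection number is the trace of a product of Chern classes acting on a local system on a power of the curve. We show that each of these operators can be written down explicitly.

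\subsection{Main result}

Fix a smooth projective geometrically connected curve $C$ of genus $g$ over $\FF_q$ and a split almost simple group $H$ over $\FF_q$. Let $\Hc$ be the dual group over $k=\overline{\QQ}_\ell$, with Lie algebra $\hc$ and center $Z$. As in \cite{Wang}, the characteristic of $\FF_q$ is subject to the hypothesis of \cite[\S0.1.9]{GR}.

Let $I=\{1,\dots,r\}$ with $r\geq0$, and let $\lambda_I=(\lambda_1,\dots,\lambda_r)$ be dominant coweights of $H$. The stack $\Sht_{H,\leq\lambda_I}$ classifies points $x_1,\dots,x_r$ of $C$ and chains of $H$-bundles
\[
\Frob(E_r)\cong E_0\dashrightarrow E_1\dashrightarrow\cdots\dashrightarrow E_r,
\]
in which the $i$-th arrow is a modification at $x_i$ bounded by $\lambda_i$. Let $h^\vee$ be the dual Coxeter number of $H$. The theta bundle on $\Bun_H$ and the determinant line bundles are the $\QQ$-line bundles\footnote{This is the normalization of \cite[\S1.4, \S2.3.2]{Wang}: the class $c_1(\cL_{\det})$ comes from the local Hecke stack, restricts to the ample generator on each component of the affine Grassmannian, and is additive under convolution. These properties determine it. Indeed, two such classes differ on each component by a multiple of $c_1(T_C)$, and the multiple is an additive function on the finite group $\pi_1(H)$.}
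\begin{equation}\label{eq:Ldet}
\Theta(E)=\det R\Gamma(C,\ad E)^{-1/(2h^\vee)},\qquad \cL_{\det,i}=\Theta(E_i)\otimes\Theta(E_{i-1})^{-1}.
\end{equation}

Throughout, $\s$ is a \emph{geometrically strongly irreducible} $\Hc$-Weil local system on $C$. This means that its restriction $\overline\s$ to $C_{\overline\FF_q}$ is irreducible and has centralizer $Z$. We also assume that $\s$ is \emph{automorphic}: the space $M_\s$ of compactly supported functions on $\Bun_H(\FF_q)$ on which the excursion algebra acts through $\s$ is nonzero. We write $\s^\vee$ for the image of $\s$ under the Cartan involution of $\Hc$.

\subsubsection{Diagonal cycle and the adjoint $L$-function}

Put $G=H\times H$. The stack $\Sht_G$ of $G$-shtukas bounded by $(\lambda_I,\lambda_I)$ is the fiber square of $\Sht_{H,\leq\lambda_I}$ over $C^I$. Its diagonal $\Delta_{\Sht}$ gives two linear forms on $IH^*_c(\Sht_G)$:
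\[
\cZ=\Delta_{\Sht,!}[\Sht_{H,\leq\lambda_I}],\qquad
\cZ_{\det}=\Delta_{\Sht,!}\Bigl([\Sht_{H,\leq\lambda_I}]\cup\prod_{i=1}^rc_1(\cL_{\det,i})\Bigr).
\]
A subscript $(\s,\s^\vee)$ or $(\s^\vee,\s)$ denotes restriction to the corresponding isotypic component for the excursion algebra of $G$.

Let $\kappa$ be the invariant form on $\hc$ for which the short roots of $\Hc$ have square length $2$. For the irreducible representation $V_\lambda$ of $\Hc$, define $\epsilon_\lambda$ by
\begin{equation}\label{eq:eps}
\tr(XY,V_\lambda)=\epsilon_\lambda\,\kappa(X,Y),\qquad X,Y\in\hc,
\end{equation}
and put $\epsilon_{\lambda_I}=\prod_i\epsilon_{\lambda_i}$. The next statement is the main theorem of \cite{Wang}, together with the nondegeneracy needed to formulate it.

\begin{thm}[Wang]\label{thm:main}
Let $\s$ be geometrically strongly irreducible and automorphic, and suppose that $\Sht_{H,\leq\lambda_I}\neq\varnothing$. Then the intersection pairing between $IH^*_c(\Sht_G)_{(\s,\s^\vee)}$ and $IH^*_c(\Sht_G)_{(\s^\vee,\s)}$ is perfect, and the dual pairing satisfies
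\[
\bigl\langle(\cZ_{\det})_{(\s,\s^\vee)},\ \cZ_{(\s^\vee,\s)}\bigr\rangle^*
=\frac{\epsilon_{\lambda_I}}{L(0,\hc_\s)}\Bigl(\frac1{\log q}\frac d{ds}\Bigr)^r\Bigl(q^{(g-1)\dim(\hc)s}L(s,\hc_\s)\Bigr)\Big|_{s=0}.
\]
\end{thm}

\subsubsection{The action of the determinant line bundles}\label{sec:introaction}

We deduce Theorem \ref{thm:main} from an identity of operators. Since $\overline\s$ has finite centralizer, $H^0(C,\hc_\s)=0$, and by duality $H^2(C,\hc_\s)=0$. Hence
\[
U=H^1(C,\hc_\s)
\]
has dimension $N=(2g-2)\dim\hc$, and $L(s,\hc_\s)=\det(1-q^{-s}F,U)$, where $F$ is the Frobenius endomorphism. The operator $1-F$ is invertible by purity (see \S\ref{sec:isotypic}). The space $U$ carries the symplectic form $(u,v)=\int_C\kappa(u\cup v)$. Choose bases $(e_a)$ and $(e^a)$ of $U$ with $(e_a,e^b)=\delta_{ab}$. The tensor $\sum_ae_a\otimes e^a$ is antisymmetric and independent of this choice.

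A representation $W$ of $\Hc^I$ gives a local system $W_\s$ on $C^I$. The $i$-th copy of $\hc$ acts through a map $\pr_i^*\hc_\s\to\End(W_\s)$, so each $u\in U$ defines a class
\[
\tau_i(u)\in H^1(C^I,\End W_\s).
\]
For $W=V_{\lambda_1}\boxtimes\cdots\boxtimes V_{\lambda_r}$, the local system $W_\s$ is the $\s$-isotypic summand of the compactly supported intersection cohomology of $\Sht_{H,\leq\lambda_I}$ relative to $C^I$.

\begin{thm}\label{thm:operator}
Under the assumptions of Theorem \ref{thm:main}, cup product with $c_1(\cL_{\det,i})$ preserves the summand $W_\s$, and acts on it by the class
\[
\eta_i=\sum_{j=1}^r\sum_{a=1}^N\tau_i(e_a)\,\tau_j(A_{ij}e^a)\in H^2(C^I,\End W_\s),
\qquad A_{ij}=\frac12\Bigl(\frac{1+F}{1-F}+\sgn(i-j)\Bigr),
\]
where $\sgn(0)=0$.
\end{thm}

\subsection{Strategy}

Let $\vartheta$ be cup product with $c_1(\Theta(E_r))$, and let $F_i$ be conjugation by the $i$-th partial Frobenius. Partial Frobenius rotates the chain of bundles, so
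\[
\eta_i=F_{i+1}\cdots F_r(1-F_i)\vartheta .
\]
It is therefore enough to find $\vartheta$. For $i\neq j$, the second difference $(1-F_i)(1-F_j)\vartheta$ compares the two orders in which the modifications at $x_i$ and $x_j$ can be made. It is supported on the divisor $x_i=x_j$, and in \S\ref{sec:exchange} we show that it equals minus the class of this divisor times the Casimir tensor.

In \S\ref{sec:theta} we solve this equation. As $1-F$ is invertible on $H^1$, it determines the K\"unneth components of $\vartheta$ of type $H^1\otimes H^1$. Compatibility with fusion determines the other components. This proves Theorem \ref{thm:operator}. In \S\ref{sec:diag} we identify the intersection number with $\int_{C^I}\tr(\eta_1\cdots\eta_r)$ and expand the product.

We share one deep input with \cite{Wang}, namely the description of the $\s$-isotypic summand that results from \cite{AGKRRV1,AGKRRV3,GR}. It is recalled in \S\ref{sec:isotypic} and involves neither line bundles nor derivatives of $L$-functions. Some input of this kind is unavoidable, because the case $r=0$ of Theorem \ref{thm:main} says that $\dim M_\s=1$. For the nondegeneracy of the pairing we also use a theorem of Li \cite{Li} on cusp forms.

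No result of \cite{Wang,LW,WangTr} is used. In particular, we do not need the derived Satake equivalence, the Plancherel algebra, commutators of cohomological correspondences, or the description of cycle classes as categorical traces. The geometric period, its Clifford action and its filtration do not appear, and the Petersson norm is never evaluated. Accordingly, we do not reprove the results of \cite{Wang} about these objects.

Several ideas below have antecedents. Partial Frobenius is due to Drinfeld, and its interplay with fusion is the basis of V.~Lafforgue's work \cite{Laf}. Our rigidity statement, Proposition \ref{prop:rigid}, is in the spirit of the reconstruction arguments of \cite{Laf,LZ}. Feng--Yun--Zhang \cite{FYZ} obtain relations among tautological classes on shtukas by combining a relation on the Hecke stack with Frobenius, and our method may be seen as a cuspidal analogue. The link between $c_1(\cL_{\det})$ and the form $\kappa$ is known from \cite{YZhu}, and is also used in \cite[\S2.3]{Wang}.

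\subsection{Notations}

All stacks are base changed to $\overline\FF_q$. Sheaves are objects of the derived category of ind-constructible $k$-sheaves, and all functors are derived. We trivialize Tate twists. The operator $F$ is pullback by the Frobenius endomorphism of $C$, so it acts on $H^2(C,k)$ by $q$. For a local system $\cV$ on $C^I$ we identify $\Hom(\cV,\cV[n])$ with $H^n(C^I,\End\cV)$. We abbreviate $c_1(\Theta(E))$ to $\theta(E)$.

Fix a maximal torus and a Borel subgroup $T\subset B\subset H$. We write $V(\mu)$ for the $\mu$-weight space of a representation $V$ of $\Hc$. The form induced by $\kappa$ on $X_*(T)$ satisfies
\begin{equation}\label{eq:killing}
\sum_{\alpha}\langle\alpha,\mu\rangle\langle\alpha,\mu'\rangle=2h^\vee\kappa(\mu,\mu'),
\end{equation}
where $\alpha$ runs over the roots of $H$. Let $\Omega\in\hc\otimes\hc$ be the Casimir tensor of $\kappa$. Let $\Pi\subset\Hc(k)$ be the monodromy group of $\overline\s$ at a fixed base point.

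In \S\ref{sec:exchange} and \S\ref{sec:theta}, the letter $I$ may denote any finite set. A map $\zeta:I\to J$ induces $\Delta_\zeta:C^J\to C^I$ and a restriction functor $W\mapsto W^\zeta$ from $\Rep(\Hc^I)$ to $\Rep(\Hc^J)$.

For $i\neq j$, let $\Delta_{ij}\subset C^I$ be the divisor $x_i=x_j$. Suppose given a stack $p:Y\to C^I$, a sheaf $\cK$ on $Y$, and an endomorphism $t$ of the restriction of $\cK$ to $p^{-1}(\Delta_{ij})$. We write $[\Delta_{ij}]\,t$ for the composition
\[
\cK\longrightarrow\cK\otimes p^*k_{\Delta_{ij}}\xrightarrow{\ t\ }\cK\otimes p^*k_{\Delta_{ij}}\longrightarrow\cK[2],
\]
whose outer arrows come from the restriction and Gysin maps $k\to k_{\Delta_{ij}}\to k[2]$ on $C^I$. This construction commutes with pullback, tensor product and $!$-pushforward over $C^I$.

\section{The exchange relation}\label{sec:exchange}

This section contains the only local computation of the article.

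\subsection{Satake sheaves}\label{sec:satake}

For an ordered partition $(I_1,\dots,I_m)$ of $I$, let $\Hk^{(I_1,\dots,I_m)}$ classify points $(x_i)\in C^I$ and chains of $H$-bundles $E_0\dashrightarrow\cdots\dashrightarrow E_m$ whose $n$-th arrow is an isomorphism away from the $x_i$ with $i\in I_n$. The geometric Satake equivalence \cite{MV}, in the form of \cite[Th\'eor\`eme 1.17]{Laf}, attaches functorially to $W\in\Rep(\Hc^I)$ a sheaf $\cS_W$ on this stack. It is universally locally acyclic over $C^I$ and has the following properties.
\begin{itemize}
\item Pushforward along a map that forgets intermediate bundles takes $\cS_W$ to $\cS_W$. Such a map is proper on the support.
\item If $W=\boxtimes_nW_n$ with $W_n\in\Rep(\Hc^{I_n})$, then $\cS_W$ is the tensor product of the pullbacks of the $\cS_{W_n}$.
\item (Fusion.) For the partitions with one part, $\Delta_\zeta^*\cS_W\cong\cS_{W^\zeta}$.
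\end{itemize}
All of this is pulled back from the local Hecke stacks, which classify the same data on the formal neighborhood of the points $x_i$. The ratio $\Theta(E_n)\otimes\Theta(E_{n-1})^{-1}$ also comes from the local Hecke stack, since it is a power of the relative determinant of the lattices $\ad E_n$ and $\ad E_{n-1}$.

\subsection{Exchanging two legs}

Take $I=\{1,2\}$ and $W=V_1\boxtimes V_2$, and put $\Delta=\Delta_{12}$. Write $E\dashrightarrow E'$ for the universal modification on $\Hk^{(I)}$. Over this stack lie $\Hk^{(\{1\},\{2\})}$ and $\Hk^{(\{2\},\{1\})}$, and we call their middle bundles $E^{12}$ and $E^{21}$. By pushforward, cup products with $\theta(E^{12})$ and $\theta(E^{21})$ define morphisms $\cS_W\to\cS_W[2]$ on $\Hk^{(I)}$. By fusion, $\Omega$ acts on $\cS_W|_\Delta=\cS_{V_1\otimes V_2}$.

\begin{prop}\label{prop:exchange}
As morphisms $\cS_W\to\cS_W[2]$, we have
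\[
\theta(E')-\theta(E^{12})-\theta(E^{21})+\theta(E)=-[\Delta]\,\Omega .
\]
\end{prop}

\begin{proof}
We may assume that $V_1$ and $V_2$ are irreducible. Call the left-hand side $\delta$.

\emph{Step 1: $\delta$ is supported on the diagonal.} The morphism $\delta$ is the difference of $\theta(E')-\theta(E^{12})$ and $\theta(E^{21})-\theta(E)$. Each of these is the class of the determinant line bundle of the modification at $x_2$. Thus $\delta$ is defined on the local Hecke stack, and we work there.

Over $C^2\smallsetminus\Delta$, the two forgetful maps are isomorphisms and the two line bundles agree, so $\delta$ vanishes. Hence $\delta$ factors through $\iota_*\iota^!\cS_W[2]$, where $\iota$ is the inclusion of the locus $x_1=x_2$. By local acyclicity, the Gysin map $\iota^*\cS_W\to\iota^!\cS_W[2]$ is an isomorphism. It follows that
\[
\delta=[\Delta]\,t\qquad\text{for some }t\in\End(\cS_{V_1\otimes V_2})=\End_{\Hc}(V_1\otimes V_2).
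\]

\emph{Step 2: the diagonal blocks of $t$.} We claim that the block of $t$ from $V_1(\mu_1)\otimes V_2(\mu_2)$ to itself is the scalar $-\kappa(\mu_1,\mu_2)$. Pull back to the Beilinson--Drinfeld Grassmannian $p:\Gr\to C^2$, on which $E$ is trivial. Let $S_\nu\subset\Gr$ be the semi-infinite stratum of total degree $\nu=\mu_1+\mu_2$. We use the following standard facts \cite[Theorems 3.5 and 3.6, proof of Proposition 6.4]{MV}.
\begin{itemize}
\item The complex $p_!(\cS_W|_{S_\nu})$ is the constant sheaf $(V_1\otimes V_2)(\nu)$, placed in a single degree.
\item In either iterated Grassmannian, the preimage of $S_\nu$ is stratified by loci $S_{\nu_1,\nu_2}$ with $\nu_1+\nu_2=\nu$. On $S_{\nu_1,\nu_2}$ the chain reduces to $B$, and the induced modification of $T$-bundles at $x_i$ has type $\nu_i$.
\item The resulting filtration of $(V_1\otimes V_2)(\nu)$ is split by the subspaces $V_1(\nu_1)\otimes V_2(\nu_2)$, and this subspace is the contribution of $S_{\nu_1,\nu_2}$.
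\end{itemize}
The functor $p_!(-|_{S_\nu})$ turns each of the four terms of $\delta$ into a matrix with entries in $H^2(C^2,k)$. Cup product commutes with extension by zero from open subsets and with restriction to closed subsets. So each matrix is block triangular, and its $(\mu_1,\mu_2)$-th diagonal block is given by cup product on $S_{\mu_1,\mu_2}$.

On this stratum, $\ad E'$ has a filtration whose graded pieces are a trivial bundle and the line bundles $\cO(\langle\alpha,\mu_1\rangle D_1+\langle\alpha,\mu_2\rangle D_2)$. Here $\alpha$ runs over the roots, and $D_i\subset C\times C^2$ is the graph of $x_i$. Let $\pi:C\times C^2\to C^2$ be the projection. By Grothendieck--Riemann--Roch,
\[
c_1(\det\pi_*\cO(D))=\tfrac12\,\pi_*(D^2-D\cdot K_C).
\]
The linear terms for $\alpha$ and $-\alpha$ cancel. By \eqref{eq:killing}, $\theta(E')$ is therefore the pullback of
\[
-\frac12\sum_{i,j\in\{1,2\}}\kappa(\mu_i,\mu_j)\,\pi_*(D_i\cdot D_j)\in H^2(C^2,k).
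\]
In the same way, $\theta(E^{12})$ is the term $i=j=1$ of this expression and $\theta(E^{21})$ is the term $i=j=2$, while $\theta(E)=0$. Since $\pi_*(D_1\cdot D_2)=[\Delta]$, the diagonal block of $\delta$ is $-\kappa(\mu_1,\mu_2)[\Delta]$. The curve is projective, so $[\Delta]\neq0$ in $H^2(C^2,k)$, and the claim follows.

\emph{Step 3: conclusion.} The corresponding block of $\Omega$ comes from its Cartan part and equals $\kappa(\mu_1,\mu_2)$. So the invariant tensor $t+\Omega\in\End V_1\otimes\End V_2$ has zero component in $(\End V_1)(0)\otimes(\End V_2)(0)$. Equivalently, the equivariant map $(\End V_1)^*\to\End V_2$ that it defines kills the zero weight space. The center acts trivially on $(\End V_1)^*$, so every irreducible constituent has a nonzero vector of weight zero. Hence $t+\Omega=0$.
\end{proof}

\section{The theta class}\label{sec:theta}

In this section we turn Proposition \ref{prop:exchange} into an equation for the theta class, solve it, and deduce Theorem \ref{thm:operator}.

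\subsection{Partial Frobenius}

The stack $\Sht^{(I_1,\dots,I_m)}$ classifies points of $\Hk^{(I_1,\dots,I_m)}$ together with an isomorphism $\Frob(E_m)\cong E_0$. Let $l$ be its projection to $C^I$, and put
\[
\cH_{I,W}=l_!\cS_W .
\]
By \S\ref{sec:satake}, this sheaf does not depend on the partition, and $\Delta_\zeta^*\cH_{I,W}\cong\cH_{J,W^\zeta}$. Cup product with the theta class of the last bundle $E_m$ defines
\[
\vartheta:\cH_{I,W}\to\cH_{I,W}[2].
\]
It is independent of the partition, by the projection formula. Moreover, it is a morphism of the whole family $(\cH_{I,W})$, with its functoriality and fusion data. Indeed, it is obtained by applying to $c_1(\Theta):k\to k[2]$ the functor that sends a sheaf $\cF$ on $\Bun_H$ to the family $l_!(E_m^*\cF\otimes\cS_W)$.

For $J\subset I$, let $\Frob_J:C^I\to C^I$ be the Frobenius on the factors indexed by $J$. It is covered by the partial Frobenius morphism $\Sht^{(I\smallsetminus J,J)}\to\Sht^{(J,I\smallsetminus J)}$, given by
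\begin{equation}\label{eq:pfrob}
(E_0\dashrightarrow E_1\dashrightarrow E_2)\longmapsto(\Frob(E_1)\dashrightarrow\Frob(E_2)\cong E_0\dashrightarrow E_1).
\end{equation}
This morphism induces an isomorphism $\phi_J:\Frob_J^*\cH_{I,W}\cong\cH_{I,W}$. The $\phi_{\{i\}}$ commute, and $\phi_J$ is their composition over $i\in J$. See \cite[\S\S3--4]{Laf}, where chains are read in the opposite direction. For a morphism $u:\cH_{I,W}\to\cH_{I,W}[n]$, put
\[
F_iu=\phi_{\{i\}}\circ\Frob_{\{i\}}^*(u)\circ\phi_{\{i\}}^{-1}.
\]

\begin{lemma}\label{lem:equation}
Let $W=\boxtimes_{i\in I}V_i$.
\begin{enumerate}
\item For $I=\{1,\dots,r\}$, cup product with $c_1(\cL_{\det,i})$ acts on $\cH_{I,W}$ by $F_{i+1}\cdots F_r(1-F_i)\vartheta$.
\item For $i\neq j$ we have $(1-F_i)(1-F_j)\vartheta=-[\Delta_{ij}]\,\Omega_{ij}$, where $\Omega_{ij}$ denotes $\Omega$ acting on $V_i\otimes V_j$.
\end{enumerate}
\end{lemma}

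\begin{proof}
The morphism \eqref{eq:pfrob} pulls the last bundle back to $E_1$. Hence $(\prod_{j\in J}F_j)\vartheta$ is cup product with $\theta(E_1)$ on $\Sht^{(I\smallsetminus J,J)}$. By the projection formula, it may be computed on any refinement of this partition. Taking $J=\{i+1,\dots,r\}$ and $J=\{i,\dots,r\}$ gives (1), in view of \eqref{eq:Ldet}.

For (2), pull back the identity of Proposition \ref{prop:exchange} along the map $\Sht^{(I\smallsetminus\{i,j\},\{i,j\})}\to\Hk^{(\{i,j\})}$ that records the last modification. Tensor it with the Satake sheaf of the other legs and apply $l_!$. By proper base change and the previous paragraph, the four terms become $\vartheta$, $F_j\vartheta$, $F_i\vartheta$ and $F_iF_j\vartheta$.
\end{proof}

\subsection{The isotypic component}\label{sec:isotypic}

Let $\Locr$ be the stack of $\Hc$-local systems with restricted variation, and $\Loca$ the stack of $\Hc$-Weil local systems \cite{AGKRRV1}. The excursion algebra is $\cO(\Loca)$. We write $W^{\mathrm{univ}}$ for the tautological family of local systems on $C^I$ attached to $W$. We quote the following results.

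\begin{thm}[Arinkin--Gaitsgory--Kazhdan--Raskin--Rozenblyum--Varshavsky, Xue, Gaitsgory--Raskin]\label{thm:input}
\leavevmode
\begin{enumerate}
\item The functor $\cF\mapsto\Gamma_!(\Locr,\cF\otimes W^{\mathrm{univ}})$ embeds $\QCoh(\Locr)$ fully faithfully into the category of fusion-compatible families of functors from $\Rep(\Hc^I)$ to sheaves on $C^I$. See \cite[\S8]{AGKRRV1} and \cite[\S2]{AGKRRV3}.
\item The family $(\cH_{I,W})$ corresponds to the direct image of an object $\Drinf\in\QCoh(\Loca)$. The resulting isomorphisms $\cH_{I,W}\cong\Gamma(\Loca,\Drinf\otimes W^{\mathrm{univ}})$ match the partial Frobenius maps with the tautological Weil structures. See \cite[\S24]{AGKRRV1} and \cite[Main Theorem 0.3.10, \S4]{AGKRRV3}, which rely on \cite{Xue}.
\item For an irreducible Weil local system $\s'$, the substack $\mathbb{B}\!\Aut(\s')$ is a connected component of $\Loca$, and $\hc_{\s'}$ is pure of weight $0$. See \cite[\S24.1, Proposition 25.4.6]{AGKRRV1}.
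\item As a module over the excursion algebra, the space of compactly supported functions on $\Bun_H(\FF_q)$ is the space of sections of the dualizing sheaf over a union of connected components of $\Loca$. See \cite[Theorem 0.2.2]{GR}.
\end{enumerate}
\end{thm}

We use this theorem through three consequences.

\subsubsection{The summand of $\s$}
Call $W\in\Rep(\Hc^I)$ \emph{balanced} if the diagonal copy of $Z$ acts trivially on it. By (2) and (3), the $\s$-isotypic part $\cH_{I,W,\s}$ is a direct summand of $\cH_{I,W}$, equal to $(\Drinf_\s\otimes W_\s)^Z$. For $I=\varnothing$ this is $M_\s$, so for balanced $W$ it is $M_\s\otimes W_\s$. By (4), $\dim M_\s\leq1$. Since $\s$ is automorphic, a basis vector of $M_\s$ gives isomorphisms
\begin{equation}\label{eq:summand}
\cH_{I,W,\s}\cong W_\s\qquad(W\text{ balanced}),
\end{equation}
compatible with functoriality, fusion and partial Frobenius. For $W=\boxtimes_iV_i$, the operator $F_i$ on
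\[
H^*(C^I,\End W_\s)=\bigotimes_{i\in I}H^*(C,\End V_{i,\s})
\]
is thus $F$ acting on the $i$-th factor.

If $\Sht_{H,\leq\lambda_I}\neq\varnothing$, then $\sum_i\lambda_i$ lies in the coroot lattice, because Frobenius acts trivially on $\pi_0(\Bun_H)=\pi_1(H)$. In that case $\boxtimes_iV_{\lambda_i}$ is balanced, and $\Sht_{H,\leq\lambda_I}$ has even relative dimension over $C^I$.

\subsubsection{The summand of $\overline\s$}
The connected component of $\Locr$ containing $\overline\s$ has no other $k$-point \cite[Remark 0.1.5]{GR}. The Weil structures on $\overline\s$ are the twists $z\s$ with $z\in Z$. By (1), every morphism of families respects the decomposition of $\Locr$ into connected components. Hence
\begin{equation}\label{eq:stable}
\vartheta\text{ preserves the summand }\bigoplus_{z\in Z}\cH_{I,W,z\s}\text{ of }\cH_{I,W}.
\end{equation}
For balanced $W$, the term indexed by $z$ is zero if $M_{z\s}=0$, and is $W_{z\s}$ otherwise.

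\subsubsection{Purity}\label{sec:purity}
Every representation $Q$ of $\Hc/Z$ is a summand of a sum of tensor powers of $\hc$. By (3), $Q_\s$ is therefore pure of weight $0$. By Deligne \cite[3.3.9, 3.4.1]{Del}, the eigenvalues of $F$ on $H^1(C,Q_\s)$ have absolute value $q^{1/2}$, and $\Pi$ acts semisimply on $Q$. In particular, multiplication by the class $\xi$ of a point is an isomorphism
\begin{equation}\label{eq:H2}
Q^\Pi=H^0(C,Q_\s)\xrightarrow{\ \sim\ }H^2(C,Q_\s)=Q_\Pi .
\end{equation}

\subsection{Fusion classes}

Compatibility with fusion is a strong constraint in low degrees.

\begin{defn}
A \emph{fusion class} of degree $n$ is a collection of morphisms $u_W:W_\s\to W_\s[n]$, one for each finite set $I$ and each balanced $W\in\Rep(\Hc^I)$, which is natural in $W$ and satisfies $\Delta_\zeta^*u_W=u_{W^\zeta}$ for every map $\zeta:I\to J$.
\end{defn}

For a character $\chi$ of $Z$, let $\Rep_\chi$ be the category of representations of $\Hc$ on which $Z$ acts by $\chi$.

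\begin{lemma}\label{lem:scalar}
Let $u_V\in\End_k(V)$ be natural in $V\in\Rep_\chi$. Suppose that $u_{V\otimes V'}$ commutes with $\gamma\otimes1$ for all $\gamma\in\Pi$ whenever $V\otimes V'\in\Rep_\chi$. Then $u_V$ is a scalar independent of $V$.
\end{lemma}

\begin{proof}
Extend $u$ by zero to the other central characters. By naturality, there is a linear form $\varphi$ on $\cO(\Hc)$ that sends the matrix coefficient $h\mapsto\langle v^*,hv\rangle$ to $\langle v^*,u_Vv\rangle$. Put $f^\gamma(h)=f(\gamma h\gamma^{-1})$. The hypothesis says that $\varphi(f^\gamma f')=\varphi(ff')$ for all $f,f'\in\cO(\Hc)$ and $\gamma\in\Pi$. So $\varphi$ kills the ideal generated by the functions $f^\gamma-f$. This ideal defines the centralizer of $\Pi$, which is reduced because $k$ has characteristic zero, and hence equals $Z$. Thus $\varphi$ is a linear combination of evaluations at points of $Z$, and these act on $\Rep_\chi$ by scalars.
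\end{proof}

\begin{prop}\label{prop:rigid}
\leavevmode
\begin{enumerate}
\item A fusion class of degree $0$ is a scalar independent of $I$ and $W$.
\item A fusion class of degree $2$ vanishes if all its K\"unneth components of type $H^1\otimes H^1$ vanish.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Each $u_W$ is an endomorphism of $W$ commuting with $\Pi^I$. By fusion it equals the endomorphism attached to one leg and the diagonal restriction of $W$. In particular $u_{V\otimes V'}=u_{V\boxtimes V'}$ commutes with $\Pi\times\Pi$, and Lemma \ref{lem:scalar} applies.

(2) It suffices to treat $W=\boxtimes_iV_i$, where the $V_i$ have central characters with trivial product. By the hypothesis and \eqref{eq:H2}, we can write uniquely
\[
u_W=\sum_{i\in I}\pr_i^*(\xi)\,u^i_W,\qquad u_W^i\in\End_{\Pi^I}(W).
\]
Compatibility with fusion reads $u^j_{W^\zeta}=\sum_{\zeta(i)=j}u^i_W$. Merging all legs other than $i$ gives
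\begin{equation}\label{eq:merge}
u^i_W=u^1_{V_i\boxtimes(\otimes_{j\neq i}V_j)}.
\end{equation}
Fix $V\in\Rep_\chi$. For three legs, \eqref{eq:merge} shows that $u^1_{V\boxtimes(V'\otimes V'')}$ commutes with $1\otimes\gamma\otimes1$ for $\gamma\in\Pi$. So Lemma \ref{lem:scalar} applies to the matrix entries, in a basis of $V$, of the family $V'\mapsto u^1_{V\boxtimes V'}$ on $\Rep_{\chi^{-1}}$. We get $u^1_{V\boxtimes V'}=a_V\otimes1$, with $a_V\in\End_\Pi(V)$ natural in $V$. By \eqref{eq:merge}, $u^i_W$ is always $a_{V_i}$ acting on the $i$-th factor.

Now merge the first two of three legs. This gives $a_{V\otimes V'}=a_V\otimes1+1\otimes a_{V'}$. By Tannaka duality, $a$ is an element of $\hc$. It is fixed by $\Pi$, and $\hc^\Pi=0$.
\end{proof}

\subsection{Computing the theta class}

\subsubsection{Tautological classes}
We record three properties of the classes $\tau_i(u)$ of \S\ref{sec:introaction}.

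First, they all anticommute. For different indices this holds because different copies of $\hc$ commute. For equal indices, $\tau_i(u)\tau_i(v)+\tau_i(v)\tau_i(u)$ is the image of the bracket $[u,v]\in H^2(C,\hc_\s)=0$.

Second, $F_i$ is a ring automorphism with $F_i\tau_i(u)=\tau_i(Fu)$ and $F_i\tau_j(u)=\tau_j(u)$ for $j\neq i$.

Third, for $i\neq j$ we have
\begin{equation}\label{eq:diagclass}
-[\Delta_{ij}]\,\Omega_{ij}=\sum_a\tau_i(e_a)\,\tau_j(e^a)\quad\text{in }H^2(C^I,\End W_\s).
\end{equation}
Indeed, $[\Delta_{ij}]\,\Omega_{ij}$ is the image of the Gysin class $\Delta_*\Omega\in H^2(C^2,\hc_\s\boxtimes\hc_\s)=U\otimes U$. The Poincar\'e pairing of $\Delta_*\Omega$ with $\pr_1^*u\cup\pr_2^*v$ is $(u,v)$. The pairing of $\sum_a\pr_1^*e_a\cup\pr_2^*e^a$ with the same class is $-\sum_a(e_a,u)(e^a,v)=-(u,v)$.

\subsubsection{The formula}
Put $R=(1-F)^{-1}\in\End(U)$ and $\tau=\sum_{i\in I}\tau_i$.

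\begin{prop}\label{prop:theta}
For balanced $W$, the morphism $\vartheta$ preserves the summand $\cH_{I,W,\s}=W_\s$ and acts on it by
\[
\beta=\frac12\sum_a\tau(Re_a)\,\tau(Re^a).
\]
\end{prop}

\begin{proof}
Each $\tau(u)$ is a fusion class, because $\hc$ acts on tensor products by the Leibniz rule. So $\beta$ is a fusion class. By anticommutativity and the antisymmetry of $\sum_ae_a\otimes e^a$,
\begin{equation}\label{eq:beta}
\beta=\frac12\sum_{i,j\in I}\beta^{ij},\qquad\beta^{ij}=\beta^{ji}=\sum_a\tau_i(Re_a)\,\tau_j(Re^a).
\end{equation}
For $i\neq j$, the K\"unneth component of $\beta$ of degree one in the factors $i$ and $j$ is $\beta^{ij}$. By \eqref{eq:diagclass},
\begin{equation}\label{eq:betaeq}
(1-F_i)(1-F_j)\beta^{ij}=-[\Delta_{ij}]\,\Omega_{ij}.
\end{equation}

By \eqref{eq:stable}, the restriction of $\vartheta$ to $W_\s$ is a sum of morphisms $\vartheta_z:W_\s\to W_{z\s}[2]$, indexed by the $z\in Z$ with $M_{z\s}\neq0$. The local systems $W_{z\s}$ and $W_\s$ are the same over $\overline\FF_q$, so each $\vartheta_z$ is a fusion class. Let $u=\vartheta_1-\beta$ if $z=1$, and $u=\vartheta_z$ otherwise. We must show that $u=0$.

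Take $W=\boxtimes_iV_i$ with $V_i$ irreducible. The $i$-th partial Frobenius of $W_{z\s}$ is that of $W_\s$ times a root of unity $z_i$, and $z_i=1$ if $z=1$. The morphism $[\Delta_{ij}]\,\Omega_{ij}$ preserves each isotypic summand. Hence Lemma \ref{lem:equation}(2) and \eqref{eq:betaeq} give
\[
(1-z_iF_i)(1-z_jF_j)\,u^{ij}=0,
\]
where $u^{ij}$ is the K\"unneth component of $u_W$ of degree one in the factors $i\neq j$. By \S\ref{sec:purity}, both operators are invertible on this K\"unneth summand. So $u^{ij}=0$, and $u=0$ by Proposition \ref{prop:rigid}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
By Lemma \ref{lem:equation}(1) and Proposition \ref{prop:theta}, the class $c_1(\cL_{\det,i})$ preserves $W_\s$ and acts on it by $F_{i+1}\cdots F_r(1-F_i)\beta$. Put $A=A_{ii}$, so that $R=A+\frac12$ and $FR=A-\frac12$. The operator $1-F_i$ kills the terms of \eqref{eq:beta} that do not involve $i$. For $j\neq i$,
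\[
(1-F_i)\beta^{ij}=\sum_a\tau_i(e_a)\,\tau_j(Re^a).
\]
Applying $F_{i+1}\cdots F_r$ replaces $R$ by $FR$ if $j>i$, and changes nothing if $j<i$. In both cases we obtain $A_{ij}$. Finally, $R\otimes R-FR\otimes FR=A\otimes1+1\otimes A$, so
\[
\tfrac12(1-F_i)\beta^{ii}=\tfrac12\sum_a\bigl(\tau_i(Ae_a)\tau_i(e^a)+\tau_i(e_a)\tau_i(Ae^a)\bigr)=\sum_a\tau_i(e_a)\,\tau_i(Ae^a).
\]
This class is fixed by $F_{i+1}\cdots F_r$.
\end{proof}

\section{Diagonal cycle and intersection number}\label{sec:diag}

We now derive Theorem \ref{thm:main} from Theorem \ref{thm:operator}. Let $I=\{1,\dots,r\}$ and $V_{\lambda_I}=\boxtimes_iV_{\lambda_i}$. On $\Sht_{H,\leq\lambda_I}$, the sheaf $\cS_{V_{\lambda_I}}$ is the intersection complex, normalized relative to $C^I$. Put
\[
\cH=\cH_{I,V_{\lambda_I}},\qquad\cV=\cH_{I,V_{\lambda_I},\s},\qquad\cV'=\cH_{I,V_{\lambda_I},\s^\vee}.
\]

\subsection{Intersection pairing}

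The relative fundamental class of $\Sht_{H,\leq\lambda_I}$ defines the intersection pairing $b:\cH\otimes\cH\to k_{C^I}$. It is symmetric, since the relative dimension is even.

\begin{lemma}\label{lem:perfect}
The restriction $b:\cV\otimes\cV'\to k_{C^I}$ is a perfect pairing of local systems.
\end{lemma}

\begin{proof}
We start with the case of no legs, where $b$ is the integration pairing on functions. The spaces $M_\s$ and $M_{\s^\vee}$ are finite-dimensional and stable under Hecke operators, so they consist of cusp forms \cite[Proposition 8.23]{Laf}. They are the summands indexed by $\s$ and $\s^\vee$ in V.~Lafforgue's decomposition of the space of cusp forms \cite[\S24.3]{AGKRRV1}. The integration pairing is nondegenerate on cusp forms. By \cite[Theorem 1.4]{Li}, the summand of $\s$ is orthogonal to every summand other than that of $\s^\vee$. Hence $\s^\vee$ is automorphic, and the lines $M_\s$ and $M_{\s^\vee}$ pair nontrivially.

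For any finite set $J$ and $W\in\Rep(\Hc^J)$, let $W^\dagger$ be the dual of $W$ twisted by the Cartan involution. The Verdier dual of $\cS_W$ relative to $C^J$ is $\cS_{W^\dagger}$. This gives pairings $\cH_{J,W}\otimes\cH_{J,W^\dagger}\to k_{C^J}$ that are natural in $W$ and compatible with fusion; see \cite[\S5.3]{Laf} and \cite[\S5]{Li}. For $J=\varnothing$ this is the integration pairing. For $W=V_{\lambda_I}\cong W^\dagger$ it is a nonzero multiple of $b$, since the self-duality of the intersection complex of a Schubert variety is unique up to a scalar.

Restrict these pairings to the summands \eqref{eq:summand} for $\s$ and $\s^\vee$. As $(W^\dagger)_{\s^\vee}=(W_\s)^*$, the restrictions form a fusion class of degree $0$. By Proposition \ref{prop:rigid}(1) this class is a scalar. The case $J=\varnothing$ shows that the scalar is nonzero.
\end{proof}

\subsection{Intersection number as a trace}

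\begin{lemma}\label{lem:trace}
The pairing in Theorem \ref{thm:main} is perfect, and
\[
\bigl\langle(\cZ_{\det})_{(\s,\s^\vee)},\ \cZ_{(\s^\vee,\s)}\bigr\rangle^*=\int_{C^I}\tr(\eta_1\cdots\eta_r).
\]
\end{lemma}

\begin{proof}
By the K\"unneth formula, the relative intersection cohomology of $\Sht_G$ with compact support is $\cH\otimes\cH$, and its intersection pairing is $b\otimes b$. No signs occur, because the relative dimension of $\Sht_{H,\leq\lambda_I}$ is even. The two isotypic summands are $\cV\otimes\cV'$ and $\cV'\otimes\cV$. Lemma \ref{lem:perfect} identifies both with $\cE=\End\cV$. The intersection pairing then becomes the form $\int_{C^I}\tr(XY)$ on $H^*(C^I,\cE)$, which is perfect by Poincar\'e duality.

The linear form $\cZ$ restricts a class to the diagonal and integrates it. In other words, $\cZ$ is $b:\cH\otimes\cH\to k_{C^I}$ followed by $\int_{C^I}$. For $\cZ_{\det}$, one first multiplies the first factor by $\prod_ic_1(\cL_{\det,i})$. By Theorem \ref{thm:operator},
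\[
(\cZ_{\det})_{(\s,\s^\vee)}(X)=\int_{C^I}\tr(\eta_1\cdots\eta_rX),\qquad\cZ_{(\s^\vee,\s)}(Y)=\int_{C^I}\tr(Y).
\]
The second form is the pairing with $\id\in H^0(C^I,\cE)$. So the dual pairing of the two forms is the value of the first at $X=\id$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:operator},
\[
\eta_1\cdots\eta_r=\sum_{a:I\to\{1,\dots,N\}}\ \sum_{w:I\to I}\ \prod_{i=1}^r\tau_i(e_{a(i)})\,\tau_{w(i)}(A_{i,w(i)}e^{a(i)}).
\]
The term indexed by $(a,w)$ has degree $1+|w^{-1}(j)|$ along the $j$-th copy of $C$. It therefore vanishes unless $w$ is a permutation. In that case we permute the anticommuting factors $\tau_i(e_{a(i)})$ by $w$, and the term becomes
\[
\sgn(w)\prod_{i=1}^r\tau_{w(i)}(e_{a(w(i))})\,\tau_{w(i)}(A_{i,w(i)}e^{a(i)}).
\]
This is a product of even classes, one from each copy of $C$. By \eqref{eq:eps}, the class $\tau_j(u)\tau_j(v)$ contributes the factor $\epsilon_{\lambda_j}\cdot(u,v)$ to the integral of the trace. Hence
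\begin{equation}\label{eq:expand}
\int_{C^I}\tr(\eta_1\cdots\eta_r)=\epsilon_{\lambda_I}\sum_a\sum_{w\in S_r}\sgn(w)\prod_{i=1}^r\bigl(e_{a(w(i))},\,A_{i,w(i)}e^{a(i)}\bigr).
\end{equation}

Choose the basis $(e^n)$ so that $F$ is upper triangular, with diagonal entries $\alpha_1,\dots,\alpha_N$. Then $A_{ij}$ is upper triangular, with diagonal entries
\[
y_n+\tfrac12\sgn(i-j),\qquad y_n=\frac{1+\alpha_n}{2(1-\alpha_n)}.
\]
A nonzero term of \eqref{eq:expand} has $a(w(i))\leq a(i)$ for all $i$. Since $w$ is a permutation, this forces $a\circ w=a$. So the sum over $w$ factors over the fibers of $a$, and
\begin{equation}\label{eq:fibers}
\int_{C^I}\tr(\eta_1\cdots\eta_r)=\epsilon_{\lambda_I}\sum_a\prod_{n=1}^NP_{|a^{-1}(n)|}(y_n),
\qquad P_m(y)=\det\bigl(y+\tfrac12\sgn(i-j)\bigr)_{1\leq i,j\leq m}.
\end{equation}

The polynomial $P_m$ has degree at most one, because $y$ multiplies a matrix of rank one. At $y=\pm\frac12$ the matrix is triangular, so $P_m(\pm\frac12)=(\pm\frac12)^m$. Therefore
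\[
P_m(y)=(\tfrac12+y)(\tfrac12)^m+(\tfrac12-y)(-\tfrac12)^m .
\]
We have $\frac12+y_n=\frac1{1-\alpha_n}$ and $\frac12-y_n=\frac{-\alpha_n}{1-\alpha_n}$. With $\partial=\frac1{\log q}\frac d{ds}$, this gives
\[
P_m(y_n)=(\partial^mf_n)(0),\qquad f_n(s)=\frac{q^{s/2}-\alpha_nq^{-s/2}}{1-\alpha_n}.
\]
By the Leibniz rule, the sum over $a$ in \eqref{eq:fibers} is the value at $s=0$ of $\partial^r(f_1\cdots f_N)$. Since $N=(2g-2)\dim\hc$,
\[
f_1(s)\cdots f_N(s)=\frac{q^{(g-1)\dim(\hc)s}L(s,\hc_\s)}{L(0,\hc_\s)}.
\]
Together with Lemma \ref{lem:trace}, this proves the theorem.
\end{proof}

\end{document}
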